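\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eox}{\hfill$\blacklozenge$}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Boundary zero sets of stable polynomials]{Boundary zero sets of stable polynomials in several variables}
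\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in every dimension, the subsets of the torus that are the zero set of a polynomial on the closed polydisk. The Zariski closure of such a set must avoid the rest of the closed polydisk. We show that all further obstructions are local, and that they vanish exactly when the functions $1-|z_j|^2$ satisfy a linear relation with positive smooth coefficients on a resolution of the Zariski closure. For manifolds and for curves this becomes an explicit test. As an application, we determine the singular sets of rational inner functions that contain no coordinate circle. Finally, we exhibit a family of curves in the three-torus for which lying in the zero set of a stable polynomial is decided by the Euclidean algorithm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial $p\in\C[z_1,\dots,z_d]$ is \textbf{stable} if its zero set $\cZ_p$ misses the polydisk $\D^d$, where $\D=\{z\in\C:|z|<1\}$. Stable polynomials are the denominators of the rational functions analytic on $\D^d$. Their zeros on the distinguished boundary $\T^d$ govern the boundary behavior of these functions.

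In two variables such zeros are well understood. They consist of finitely many points and of curves with smooth branches \cite{BPS20}. Bickel, Knese, Pascoe and Sola \cite{BKPS} described $p$ near each of them by Puiseux series, and their description led to Koll\'ar's characterization of the bounded rational functions on the bidisk \cite{Kol24}. In three or more variables there are results on simple zeros \cite{BKPS2} and a varied collection of examples \cite{BPS22,Kra}, but we know of no description of the sets that can occur. For recent work on the ball, see \cite{KPS,VWZ}.

We answer the following \textbf{zero set question}:
\begin{quote}
For which sets $Z\subset\T^d$ is there a polynomial $p$ with $\cZ_p\cap\cD^d=Z$?
\end{quote}
Call these sets \textbf{polynomial zero sets}. The same question for the polydisk algebra is classical \cite[Chapter 6]{Rud}.

One necessary condition is immediate. Let $V$ be the Zariski closure of $Z$ in $(\PP^1)^d$. A polynomial vanishing on $Z$ vanishes on $V\cap\C^d$, so we need
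\begin{equation}\label{eq:naive}
V\cap\cD^d=Z.
\end{equation}
For $d\le2$ this suffices, because $V$ is then a union of points and hypersurfaces. The polydisk Nullstellensatz \cite{BMRS} suggests that it might always suffice: a variety disjoint from $\cD^d$ lies in a hypersurface disjoint from $\cD^d$. We will see that it does not, and we will identify exactly what is missing.

\subsection{The zero set theorem}
Put
\[
\rho(\lambda)=\frac{1-|\lambda|^2}{1+|\lambda|^2},
\]
a smooth function on the Riemann sphere $\PP^1$. Let $X$ be a complex manifold. A holomorphic map $\pi=(\pi_1,\dots,\pi_d):X\to(\PP^1)^d$ is \textbf{balanced at} $a\in X$ if there are positive $C^\infty$ functions $k_1,\dots,k_d$ with
\begin{equation}\label{eq:balanced}
k_1\,\rho(\pi_1)+\dots+k_d\,\rho(\pi_d)\equiv0\quad\text{near }a.
\end{equation}
It is \textbf{balanced} if this holds at every point. A \textbf{resolution} of $V$ is a birational morphism onto $V$ from a smooth projective variety, with one connected component for each irreducible component of $V$.

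\begin{theorem*}[\textbf{Zero Sets}]
Let $Z\subset\T^d$ have Zariski closure $V$. The following are equivalent.
\begin{itemize}
\item[a.] $Z$ is a polynomial zero set.
\item[b.] $V\cap\cD^d=Z$, and near each point of $Z$ there is a holomorphic function that vanishes on $V$ and has no zeros in $\cD^d\setminus\T^d$.
\item[c.] $V\cap\T^d=Z$, and $V$ has a balanced resolution.
\end{itemize}
\end{theorem*}

The formal statement is Theorem \ref{thm:main}. The equivalence of (a) and (b) is a local-to-global principle, in which the local functions need not be algebraic or related to one another. Condition (c) refers to the geometry of $V$ alone. It asks that $V$ be separated from the polydisk by a positive covector which varies \emph{smoothly} on a resolution.

\subsection{Explicit criteria and rational inner functions}
The theorem gives a finite test in two cases, which together cover the tridisk.

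\begin{theorem*}[\textbf{Manifolds and Curves}]
Suppose $Z\subset\T^d$ satisfies \eqref{eq:naive}.
\begin{itemize}
\item[a.] If $V$ is nonsingular along $Z$, then $Z$ is a polynomial zero set if and only if, in angular coordinates, no nonzero tangent vector of $Z$ lies in $[0,\infty)^d$.
\item[b.] If $\dim V\le1$ or $d=3$, then $Z$ is a polynomial zero set if and only if each branch $\gamma$, at a point of $Z$, of a one-dimensional component of $V$ has a positive vector in its normal space $S(\gamma)$.
\end{itemize}
\end{theorem*}

Here $S(\gamma)$ is a subspace of $\R^d$ computed from the Taylor series of $\gamma$ by finitely many divisions. See Theorems \ref{thm:smooth} and \ref{thm:curves} and Proposition \ref{prop:recursion}. The tangent condition in (a) is familiar from the work of Burns and Stout \cite{BS} and Saerens \cite{Sae} on interpolation manifolds.

A \textbf{rational inner function}, or \textbf{RIF}, is a rational function analytic on $\D^d$ and unimodular almost everywhere on $\T^d$. If it equals $q/p$ in lowest terms, its \textbf{singular set} is $\cZ_p\cap\T^d$. A \textbf{coordinate circle} is a circle in $\T^d$ on which all but one of the coordinates are constant.

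\begin{theorem*}[\textbf{Singular Sets}]
A set $Z\subset\T^d$ containing no coordinate circle is the singular set of a RIF if and only if $\dim Z\le d-2$ and $Z$ satisfies the conditions of the Zero Set Theorem.
\end{theorem*}

This is Theorem \ref{thm:rif}. A coordinate circle in the singular set forces zeros on $\cD^d\setminus\T^d$, and we do not treat that case.

At singular points of $V$ the criterion has arithmetic content. Given coprime positive integers $a,b$, record the smaller one, subtract it from the larger, and repeat. Once $1$ is recorded, record $1$ forever. Let $\Sigma(a,b)$ be the set of partial sums of the recorded sequence. For $(5,7)$ the sequence is $5,2,2,1,1,\dots$, so $\Sigma(5,7)=\{5,7,9,10,11,\dots\}$.

\begin{theorem*}[\textbf{Euclidean Obstruction}]
Let $0<a<b<c$ be integers with $\gcd(a,b)=1$. There is an explicit rational curve $Z\subset\T^3$, modeled on $(s^a,s^b,s^c)$ and satisfying \eqref{eq:naive}, with the following property. If $c\in\Sigma(a,b)$, then $Z$ is a polynomial zero set. If $c\notin\Sigma(a,b)$, then no stable polynomial vanishes on $Z$.
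\end{theorem*}

See Theorem \ref{thm:euclid}. The case $(5,7,8)$ shows that the polydisk Nullstellensatz fails for the open tridisk, even for a curve that touches the closed tridisk only along the torus.

When $V$ is singular and of dimension at least two, condition (c) of the Zero Set Theorem involves a choice of resolution, and we give no procedure for making that choice. We expect that curves detect every obstruction.

\begin{conjecture}[\textbf{Curve Criterion}]
If $V\cap\T^d=Z$ and every holomorphic map $\D\to V$ is balanced, then $Z$ is a polynomial zero set.
\end{conjecture}

The converse follows from Lemma \ref{lem:normals} and Corollary \ref{cor:arcs}.

\subsection{Methods and earlier work}
The local half of the proof is a new statement about hyperbolic polynomials. After enough blowing up, the imaginary part of a root lies in the ideal generated by the imaginary parts of the parameters (Proposition \ref{prop:key}). The induction behind it follows the pattern used by Kurdyka and Paunescu \cite{KP} to make roots analytic by blow-ups. Along real arcs, the conclusion is membership in the closure introduced by Arf \cite{Arf} and Lipman \cite{Lip}.

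The global half adapts the scheme of Kummer and Netzer's paper \cite{KN} on the generalized Lax conjecture for strictly hyperbolic polynomials. There, a field of separating covectors on a hypersurface is made algebraic by the Stone--Weierstrass theorem and then turned into Hermitian sums of squares. Hermitian positivity was used earlier to produce contractive determinants in \cite{GKVVW}. We need this scheme for singular varieties of any codimension, and we must also prevent the determinant from acquiring extra zeros on $\cD^d$.

\subsection{Structure of the paper}
Section \ref{sec:local} develops the local theory and produces balanced resolutions. Section \ref{sec:global} constructs a stable polynomial from a balanced map and proves the Zero Set Theorem. Section \ref{sec:explicit} treats manifolds, curves and RIFs, and Section \ref{sec:euclid} contains the Euclidean examples.

\section{A local theory along subvarieties}\label{sec:local}

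Call an algebraic set $V\subset(\PP^1)^d$ \emph{symmetric} if it is invariant under the reflection $z\mapsto(1/\bar z_1,\dots,1/\bar z_d)$. The Zariski closure of a subset of $\T^d$ is symmetric. A vector is \emph{positive} if all of its entries are.

\subsection{Normal spaces}
Near $\tau\in\T^d$ we use the coordinates
\begin{equation}\label{eq:cayley}
w_j=i\,\frac{\tau_j-z_j}{\tau_j+z_j}.
\end{equation}
They send $\tau$ to $0$, send each disk to the upper half plane, and turn reflection into complex conjugation. Near $\tau$, the functions $\Im w_j$, $\rho(z_j)$ and $-\log|z_j|$ differ by positive smooth factors.

\begin{definition}
Let $w:(X,a)\to(\C^d,0)$ be a holomorphic germ. Its \emph{normal space} $S(w)\subset\R^d$ is the space of values $k(a)$, where $k$ ranges over the smooth $\R^d$-valued germs with $\sum_jk_j\Im w_j\equiv0$.
\end{definition}

A germ with value $\tau\in\T^d$ is given a normal space through \eqref{eq:cayley}.

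\begin{lemma}\label{lem:normals}
Let $\pi$ be a holomorphic germ at $a$ with values in $(\PP^1)^d$.
\begin{itemize}
\item[a.] If $\pi(a)\in\T^d$, then $\pi$ is balanced at $a$ if and only if $S(\pi)$ contains a positive vector. This holds if and only if no nonzero $e\in[0,\infty)^d$ is orthogonal to $S(\pi)$.
\item[b.] If $\pi(a)\notin\T^d$, then $\pi$ is balanced at $a$ if and only if neither $\pi(a)$ nor its reflection lies in $\cD^d$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (a) restates the definition. The second follows by separating a subspace from the open orthant.

In (b), the numbers $\rho(\pi_j(a))$ are not all zero, and the stated condition says that both signs occur among them. This is clearly necessary. If it holds, choose positive constants $k_j$ satisfying \eqref{eq:balanced} at the point $a$. Then fix $j$ with $\rho(\pi_j(a))\ne0$ and solve \eqref{eq:balanced} for $k_j$ near $a$.
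\end{proof}

Two identities will be used throughout. For complex numbers $u,v$,
\begin{equation}\label{eq:leibniz}
\Im(uv)=u\Im v+\bar v\Im u.
\end{equation}
If $\psi$ is a convergent power series with real coefficients, then integrating $d\psi$ from $\bar x$ to $x$ gives
\begin{equation}\label{eq:chain}
\Im\psi(x)=\sum_j\psi_j(x)\Im x_j,\qquad\psi_j(0)=\partial_j\psi(0),
\end{equation}
where the $\psi_j$ are smooth and real-valued.

\subsection{From stable germs to hyperbolic polynomials}
A \emph{Nash germ} is a holomorphic germ that is algebraic over the rational functions. A Nash germ at $0\in\C^n$ is \emph{real} if its Taylor coefficients are real. The real Nash germs form the Henselization of the local ring of $\R[x_1,\dots,x_n]$ at $0$; see \cite[Chapter 8]{BCR}.

A monic polynomial $h(x,T)\in\R\{x\}[T]$ is \emph{hyperbolic} if its roots are real for all small real $x$.

\begin{lemma}\label{lem:hyperbolic}
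Let $V\subset\C^{n}\times\C$ be a conjugation invariant algebraic set containing $0$. Suppose $f(x,t)$ is holomorphic near $0$, vanishes on $V$, and is nonzero whenever $x$ is real and $\Im t>0$. Then some hyperbolic polynomial $h(x,t)$ with Nash coefficients vanishes on $V$ near $0$.
\end{lemma}

\begin{proof}
Since $f(0,\cdot)\not\equiv0$, the germ $f$ is a unit times a Weierstrass polynomial $P$ in $t$. For small real $x$, the roots of $P(x,\cdot)$ lie in the closed lower half plane. Let $\bar P$ be obtained by conjugating Taylor coefficients. It also vanishes on $V$, and so does $h=(P+\bar P)/2$. For real $x$, either all roots of $P(x,\cdot)$ are real and $h(x,\cdot)=P(x,\cdot)$, or else $|P(x,t)|>|\bar P(x,t)|$ for $\Im t>0$. Hence $h$ is hyperbolic.

To make the coefficients Nash, we encode the properties of $h$ by equations. Let $g_1,\dots,g_l$ be real polynomials defining $V$. By the analytic Nullstellensatz, after replacing $h$ with a power we have
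\begin{equation}\label{eq:artin1}
h=\sum_ib_ig_i,\qquad b_i\in\R\{x,t\}.
\end{equation}
By Hermite's criterion, a real monic polynomial has only real roots if and only if the Hankel matrix of its Newton sums is positive semidefinite. Let $D_\alpha(h)$ denote the principal minors of this matrix, which are polynomials in the coefficients of $h$. Risler \cite{Ris} proved that a nonnegative real analytic germ is a sum of squares of meromorphic germs. Thus
\begin{equation}\label{eq:artin2}
q_\alpha^2D_\alpha(h)=\sum_\beta s_{\alpha\beta}^2,\qquad q_\alpha,s_{\alpha\beta}\in\R\{x\},\quad q_\alpha\ne0.
\end{equation}

Regard \eqref{eq:artin1} and \eqref{eq:artin2} as polynomial equations for the $b_i$, $q_\alpha$, $s_{\alpha\beta}$ and the non-leading coefficients of $h$. We use the nested approximation theorem \cite[Theorem 5.8]{Ron}: if a polynomial system has a power series solution in which certain unknowns do not involve $t$, then it has a Nash solution with the same property that agrees with the given one to any prescribed order. Choose the order so that each $q_\alpha$ stays nonzero. The new $h$ vanishes on $V$ by \eqref{eq:artin1}, and is hyperbolic by \eqref{eq:artin2} and continuity.
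\end{proof}

\subsection{Imaginary parts of roots}
We will work on all resolutions at once. Let $V_0$ be an irreducible projective variety. By Hironaka's theorem, its resolutions form a directed system. A \emph{thread} is a choice of a point $a_X$ on each resolution $X$, compatible with the maps between resolutions. Given a thread $a$, put
\[
\cN=\varinjlim\,\{\text{Nash germs at }a_X\},\qquad
\cE=\varinjlim\,\{\text{smooth complex germs at }a_X\}.
\]
Each $g\in\cE$ has a value $g(a)$, and $g$ is invertible if $g(a)\ne0$.

\begin{lemma}
$\cN$ is a valuation ring: it is a domain in which, of any two elements, one divides the other.
\end{lemma}

\begin{proof}
A direct limit of domains is a domain. The divisibility claim holds for regular germs, since their quotient becomes a morphism to $\PP^1$ on some resolution. A nonzero Nash germ $g$ satisfies an equation $r_mg^m+\dots+r_0=0$ with regular coefficients and $r_0\ne0$, so $g$ divides $r_0$. On some resolution, $r_0$ is a unit times a monomial in regular local coordinates. By unique factorization, so is $g$. Hence every element of $\cN$ is a unit times a regular germ.
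\end{proof}

We also allow the simpler setting in which $a=0\in\C$, the ring $\cN$ is $\C\{s\}$, and $\cE$ consists of the smooth germs at $0$. In both settings $\cN$ is a valuation ring, hence integrally closed, and its elements can be substituted into Nash germs. For $x\in\cN^n$, write $(\Im x)$ for the ideal of $\cE$ generated by $\Im x_1,\dots,\Im x_n$.

The next proof uses order reduction for marked ideals \cite[Theorem 3.69]{Kol07} in the following form. Let $g$ be a nonzero regular function on a smooth irreducible variety $Y$ over $\R$. Then there are blow-ups
\[
Y_r\to\dots\to Y_1\to Y_0=Y
\]
with smooth centers $C_j\subset Y_j$ defined over $\R$, and ideal sheaves $I_j$ on $Y_j$ with $I_0=(g)$, such that:
\begin{itemize}
\item $I_j$ has order at least $2$ along $C_j$;
\item $I_{j+1}$ is the pullback of $I_j$ divided by the square of the exceptional ideal;
\item $I_r$ has order less than $2$ at every point.
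\end{itemize}
Centers of codimension one are allowed. We call $r$ the \emph{length} of the reduction.

\begin{proposition}\label{prop:key}
Let $h(\xi,T)$ be a hyperbolic polynomial with Nash coefficients. Suppose $x\in\cN^n$ and $t\in\cN$ satisfy $x(a)=0$ and $h(x,t)=0$. Then
\[
\Im t\in(\Im x).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:chain}, the statement is unaffected by a real Nash change of the coordinates $\xi$, or by adding a real Nash function of $x$ to $t$. We may therefore assume
\[
h=T^M+c_2T^{M-2}+\dots+c_M.
\]
At real points, $-2c_2$ is the sum of the squares of the roots. So for small real $\xi$,
\begin{equation}\label{eq:c2}
c_2(\xi)\le0\quad\text{and}\quad|c_k(\xi)|\lesssim|c_2(\xi)|^{k/2}.
\end{equation}
If $M=1$ or $c_2\equiv0$, then $h=T^M$ and $t=0$.

Otherwise, pass to an \'etale neighborhood. The $c_k$ become regular functions on a smooth variety $Y$ over $\R$, with a real point $y$ at which $\xi$ is a system of local coordinates. Fix an order reduction of $c_2$ on $Y$. We use induction on $M$ and, for fixed $M$, on its length $r$.

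Suppose $r=0$. A germ of constant sign has even order, so $c_2(y)\ne0$. The roots of $h(0,\cdot)$ sum to zero and are not all zero, so they are not all equal. By Hensel's lemma, $h=h_1h_2$, where the factors are monic with real Nash coefficients, $\deg h_1<M$, and $h_2(0,t(a))\ne0$. Then $h_1$ is hyperbolic and $h_1(x,t)=0$, and the induction on $M$ applies.

Suppose $r>0$. If $y\notin C_0$, deleting $C_0$ from $Y$ shortens the reduction. So assume $y\in C_0$, and choose real regular coordinates at $y$ with $C_0=\{\xi_1=\dots=\xi_m=0\}$. Since $c_2$ vanishes to second order along $C_0$, \eqref{eq:c2} gives $|c_k|\lesssim(|\xi_1|+\dots+|\xi_m|)^k$ at real points. Hence
\begin{equation}\label{eq:ck}
c_k\in(\xi_1,\dots,\xi_m)^k.
\end{equation}
This holds first for power series, and then in the local ring of $Y$ by faithful flatness.

If $x_1=\dots=x_m=0$, then $t=0$. Otherwise we may renumber so that $u=x_1$ is nonzero and divides $x_2,\dots,x_m$. Write $x_i=uv_i$ for $2\le i\le m$, and set
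\[
x^\flat=(u,v_2,\dots,v_m,x_{m+1},\dots,x_n),\qquad t^\flat=t/u.
\]
By \eqref{eq:ck}, $t^\flat$ satisfies a monic equation over $\cN$, so $t^\flat\in\cN$. We claim that
\begin{equation}\label{eq:upstairs}
\Im t^\flat\in(\Im x^\flat).
\end{equation}
If some $v_i(a)$ is not real, then $\Im v_i$ is invertible and the claim is trivial. If all $v_i(a)$ are real, then $x^\flat(a)$ is a real point of the chart of $Y_1$ with coordinates
\[
(\xi_1,\xi_2/\xi_1,\dots,\xi_m/\xi_1,\xi_{m+1},\dots,\xi_n).
\]
Near that point, the monic polynomial $h^\flat=\xi_1^{-M}h(\xi,\xi_1T)$ has regular coefficients. Its roots are real at real points with $\xi_1\ne0$, and by continuity at all nearby real points. Its coefficient $c_2/\xi_1^2$ generates $I_1$, and so has an order reduction of length $r-1$. Since $h^\flat(x^\flat,t^\flat)=0$, the claim follows by induction after a real translation of coordinates.

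Finally, \eqref{eq:leibniz} gives $u\Im v_i=\Im x_i-\bar v_i\Im u$, so $u\cdot(\Im x^\flat)\subset(\Im x)$. By \eqref{eq:upstairs},
\[
\Im t=u\Im t^\flat+\overline{t^\flat}\,\Im u\in(\Im x).\qedhere
\]
\end{proof}

\subsection{Balanced resolutions}

\begin{theorem}\label{thm:local}
Let $V$ be symmetric with $V\cap\cD^d\subset\T^d$. Suppose that near each point of $V\cap\T^d$ there is a holomorphic function that vanishes on $V$ and has no zeros in $\cD^d\setminus\T^d$. Then $V$ has a balanced resolution.
\end{theorem}

\begin{proof}
Fix an irreducible component $V_0$ of $V$. For each resolution $\pi_X:X\to V_0$, let $B_X$ be the compact set of points at which $\pi_X$ is not balanced. By Lemma \ref{lem:normals}(b), $\pi_X(B_X)\subset\T^d$. Relations of the form \eqref{eq:balanced} pull back, so a map of resolutions $X'\to X$ sends $B_{X'}$ into $B_X$.

Suppose no $B_X$ is empty. An inverse limit of nonempty compact Hausdorff spaces is nonempty, so there is a thread $a$ with $a_X\in B_X$ for every $X$. Let $\tau\in\T^d$ be its image, and view the coordinates \eqref{eq:cayley} as an element $w\in\cN^d$. The normal spaces of the germs $\pi_X$ at $a_X$ increase with $X$. They therefore stabilize at a subspace $S\subset\R^d$.

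Let $e\in[0,\infty)^d$ be nonzero, and choose real linear coordinates $(x,t)$ on $w$-space in which $e=(0,1)$. A point with $x$ real and $\Im t>0$ has $\Im w=(\Im t)e$, so it corresponds to a point of $\cD^d\setminus\T^d$. Lemma \ref{lem:hyperbolic} applies to $V$, and Proposition \ref{prop:key} gives a relation
\[
\Im t-\sum_ig_i\Im x_i=0,\qquad g_i\in\cE.
\]
Taking real parts, we may assume the $g_i$ are real-valued. Written in terms of the $\Im w_j$, this relation gives a vector $k\in S$ with $k\cdot e=1$.

By Lemma \ref{lem:normals}(a), some $\pi_X$ is balanced at $a_X$. This is a contradiction.
\end{proof}

The last step also works with $\cN=\C\{s\}$, where it gives an obstruction carried by a single arc.

\begin{corollary}\label{cor:arcs}
Let $V$ be symmetric, and let $\gamma:(\C,0)\to V$ be holomorphic with $\gamma(0)\in\T^d$. Suppose a stable polynomial $p$ vanishes on $V\cap\C^d$. Then $S(\gamma)\ne\{0\}$. If $p$ has no zeros in $\cD^d\setminus\T^d$, then $S(\gamma)$ contains a positive vector.
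\end{corollary}

\begin{proof}
Stability lets us apply Lemma \ref{lem:hyperbolic} and Proposition \ref{prop:key} with $e=(1,\dots,1)$. As above, we obtain $k\in S(\gamma)$ with $k\cdot e=1$. Under the stronger hypothesis the same is true for every nonzero $e\in[0,\infty)^d$.
\end{proof}

\begin{remark}
Let $d=2$, and write $\gamma$ in the coordinates \eqref{eq:cayley}. If $S(\gamma)\ne\{0\}$, then one of $\Im\gamma_1,\Im\gamma_2$ divides the other. Treating $s$ and $\bar s$ as independent variables, we find that one component of $\gamma$ is a real power series in the other. So Corollary \ref{cor:arcs} extends the smoothness of the branches of real stable polynomials \cite{BPS20,BKPS} to all dimensions.

For an arc $(x(s),t(s))$ with real coefficients, $\Im t\in(\Im x)$ says that $t(s)-t(s')$ lies in the ideal generated by the $x_i(s)-x_i(s')$. This defines Lipman's strict closure, which for a branch agrees with the Arf closure \cite{Lip}. We will not need this identification.
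\end{remark}

\section{Stable polynomials with prescribed zeros}\label{sec:global}

This section proves the converse of Theorem \ref{thm:local}. The map need not be birational here.

\begin{theorem}\label{thm:construct}
Let $X$ be a smooth connected projective variety, and let $\pi:X\to(\PP^1)^d$ be a balanced morphism. Then there is a polynomial $p$ that vanishes on $\pi(X)\cap\C^d$ and satisfies
\[
\cZ_p\cap\cD^d=\pi(X)\cap\T^d.
\]
\end{theorem}

We first fix coordinates. Write $\pi_j=b_j/a_j$, where $a_j,b_j$ are sections of a line bundle $H_j$ with no common zero. Choose a very ample line bundle $L$ such that each $L\otimes H_j^{-1}$ is generated by global sections $\sigma_{j1},\sigma_{j2},\dots$. Embed $X$ in $\PP^n$ by all sections of $L$, and let $\widehat X\subset\C^{n+1}\setminus\{0\}$ be the cone over $X$. The products $a_j\sigma_{j\alpha}$ and $b_j\sigma_{j\alpha}$ are then linear forms in $\xi\in\C^{n+1}$. Collect them into vectors $A_j(\xi)$ and $B_j(\xi)$. On $\widehat X$, these two vectors never vanish together, and
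\begin{equation}\label{eq:AB}
B_j=\pi_jA_j\quad\text{where }\pi_j\ne\infty,\qquad A_j=0\quad\text{where }\pi_j=\infty.
\end{equation}
In particular,
\[
r_j=\frac{\|A_j\|^2-\|B_j\|^2}{\|\xi\|^2}
\]
is a positive smooth multiple of $\rho(\pi_j)$ on $X$. Finally, fix forms $f_1,\dots,f_l$ of a common degree $D$ whose zero set is $X$.

\subsection{Hermitian weights}

\begin{lemma}\label{lem:weights}
For all large $m$ there are vectors $F_1,\dots,F_d$ of forms of degree $m$ such that the entries of each $F_j$ span all forms of degree $m$, and
\begin{equation}\label{eq:sos}
\sum_j\big(\|A_j\|^2-\|B_j\|^2\big)\|F_j\|^2=0\quad\text{on }\widehat X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cA$ be the algebra of functions on $X$ of the form $R(\xi,\bar\xi)/\|\xi\|^{2m}$, where $m\ge0$ and $R$ is a real-valued bihomogeneous polynomial of bidegree $(m,m)$. It contains the $r_j$. By Stone--Weierstrass, it is dense in $C(X,\R)$.

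The complexification of $\cA$ is the coordinate ring of the smooth affine variety
\[
\Big\{(\xi,\eta)\in X\times\overline X:\ \sum_i\xi_i\eta_i\ne0\Big\},
\]
in which $X$ sits as the totally real submanifold $\eta=\bar\xi$ of maximal dimension. So $\cA$ is Noetherian, and its completion at $a\in X$ is the ring of all real Taylor series at $a$. This completion is flat over $\cA$.

Since $\pi$ is balanced, there is a smooth relation $\sum_jk_jr_j=0$ near $a$ with $k(a)$ positive. By flatness, its Taylor series is a combination, with formal coefficients, of relations in $\cA^d$. Replace those coefficients by their constant terms. We obtain $k^a\in\cA^d$ such that $\sum_jk^a_jr_j=0$ on all of $X$ and $k^a(a)=k(a)$.

Finitely many of the open sets on which $k^a$ is positive cover $X$. If $\{\chi_a\}$ is a subordinate partition of unity, then $\sum_a\chi_ak^a$ is positive everywhere. It remains positive when the $\chi_a$ are replaced by close approximations from $\cA$, and it remains a relation. Clearing denominators, we get real-valued polynomials $R_j$ of a common bidegree $(m_0,m_0)$, with $m_0\ge D$, such that
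\[
R_j>0\quad\text{and}\quad\sum_j\big(\|A_j\|^2-\|B_j\|^2\big)R_j=0\quad\text{on }\widehat X.
\]
Adding a large multiple of $\|\xi\|^{2(m_0-D)}\sum_i|f_i|^2$ makes $R_j$ positive on all of $\C^{n+1}\setminus\{0\}$, without changing it on $\widehat X$.

Quillen's theorem \cite{Qui,CD} states that if such a polynomial is positive away from $0$, then its product with any sufficiently high power of $\|\xi\|^2$ is a sum of squared moduli of forms. Apply it to $R_j-\epsilon\|\xi\|^{2m_0}$ with $\epsilon>0$ small. For large $m$ we get
\[
\|\xi\|^{2(m-m_0)}R_j=\|G_j\|^2+\epsilon\|\xi\|^{2m}
\]
with $G_j$ a vector of forms. The right side is $\|F_j\|^2$ for a vector $F_j$ whose entries include a nonzero multiple of every monomial of degree $m$.
\end{proof}

\subsection{A realization formula}
Next we apply a lurking isometry argument, as in \cite{AM}. It is important to extend the isometry by zero rather than to a unitary, since this is what rules out extra zeros.

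\begin{proof}[Proof of Theorem \ref{thm:construct}]
Apply Lemma \ref{lem:weights} with $m\ge(n+1)(D-1)$, and put
\[
A=\bigoplus_jA_j\otimes F_j,\qquad B=\bigoplus_jB_j\otimes F_j,\qquad\Delta(z)=\bigoplus_jz_jI.
\]
By \eqref{eq:sos}, $\|A\|=\|B\|$ on the connected complex manifold $\widehat X$. Polarizing gives
\[
\langle A(\xi),A(\eta)\rangle=\langle B(\xi),B(\eta)\rangle\qquad(\xi,\eta\in\widehat X).
\]
Let $\mathcal B$ be the span of $B(\widehat X)$. There is a partial isometry $K$ with initial space $\mathcal B$ such that $KB(\xi)=A(\xi)$ on $\widehat X$. Define
\[
p(z)=\det\big(I-K\Delta(z)\big).
\]

If $z=\pi(\xi)\in\C^d$, then \eqref{eq:AB} gives $A(\xi)\ne0$ and $K\Delta(z)A(\xi)=A(\xi)$. So $p$ vanishes on $\pi(X)\cap\C^d$.

Now let $\zeta\in\cD^d\setminus\pi(X)$, and suppose $K\Delta(\zeta)v=v$. Then
\[
\|v\|=\|K\Delta(\zeta)v\|\le\|\Delta(\zeta)v\|\le\|v\|,
\]
which forces $\Delta(\zeta)v\in\mathcal B$. Thus $\Delta(\zeta)v=\ell(B)$, where $\ell$ is a finite linear combination of evaluations at points of $\widehat X$. Applying $K$ gives $v=\ell(A)$. Comparing the two expressions, we find
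\[
\ell\big((B_j-\zeta_jA_j)\otimes F_j\big)=0\qquad(j=1,\dots,d).
\]
Let $J$ be the ideal generated by the $f_i$ and the entries of the vectors $B_j-\zeta_jA_j$. The entries of $F_j$ span the forms of degree $m$, and the $f_i$ vanish on $\widehat X$. So $\ell$ annihilates every form of degree $m+1$ in $J$.

Since $\zeta\notin\pi(X)$, \eqref{eq:AB} shows that $J$ has no zeros in $\PP^n$. By Macaulay's bound, forms of degree at most $D$ with no common zero in $\PP^n$ generate all forms of degree greater than $(n+1)(D-1)$. This bound does not depend on $\zeta$. Hence $\ell$ annihilates all forms of degree $m+1$, and $v=\ell(A)=0$. That is, $p(\zeta)\ne0$.

We have shown that $\cZ_p\cap\cD^d=\pi(X)\cap\cD^d$. By Lemma \ref{lem:normals}(b), this set lies in $\T^d$.
\end{proof}

\begin{example}
Let $X$ be a point, mapped to $(1,\dots,1)$. We may take $A=B=(1,\dots,1)$. Then $K$ is the orthogonal projection onto this vector, and the construction returns the standard example $p=1-(z_1+\dots+z_d)/d$. \eox
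\end{example}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For a symmetric algebraic set $V\subset(\PP^1)^d$, the following are equivalent.
\begin{itemize}
\item[a.] Some polynomial $p$ vanishes on $V\cap\C^d$ and has $\cZ_p\cap\cD^d=V\cap\T^d$.
\item[b.] $V\cap\cD^d\subset\T^d$, and near each point of $V\cap\T^d$ there is a holomorphic function that vanishes on $V$ and has no zeros in $\cD^d\setminus\T^d$.
\item[c.] $V$ has a balanced resolution.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{thm:local}. Given (c), apply Theorem \ref{thm:construct} to each connected component of the resolution and multiply the resulting polynomials.
\end{proof}

The Zero Set Theorem follows by taking $V$ to be the Zariski closure of $Z$, since each of its three conditions implies $V\cap\T^d=Z$.

\section{Manifolds, curves, and rational inner functions}\label{sec:explicit}

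Throughout this section, $V$ is the Zariski closure of a set $Z\subset\T^d$.

\subsection{Manifolds}

\begin{theorem}\label{thm:smooth}
Suppose $V\cap\cD^d=Z$ and $V$ is nonsingular at each point of $Z$. Then $Z$ is a polynomial zero set if and only if, in angular coordinates, no nonzero tangent vector of $Z$ lies in $[0,\infty)^d$.
\end{theorem}

\begin{proof}
Use the coordinates \eqref{eq:cayley} at $\tau\in Z$. If $z_j=\tau_je^{i\theta_j}$, then $w_j=\tan(\theta_j/2)$, so the tangent condition is unchanged. Near $0$, the set $Z$ is a real analytic submanifold of $\R^d$ with complexification $V$.

Suppose a nonzero $e\in[0,\infty)^d$ is tangent to $Z$ at $0$. Take a holomorphic arc $\gamma$ in $V$ with $\gamma(0)=0$ and $\gamma'(0)=e$. Comparing linear terms shows that $S(\gamma)\perp e$. By Corollary \ref{cor:arcs}, $Z$ is not a polynomial zero set.

If there is no such $e$, then some positive vector is orthogonal to the tangent space. This vector is the gradient at $0$ of a real convergent power series $f$ vanishing on $V$. By \eqref{eq:chain}, $\Im f(w)>0$ when $w$ is small and $\Im w$ is a nonzero element of $[0,\infty)^d$. So condition (b) of Theorem \ref{thm:main} holds at $\tau$.
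\end{proof}

\subsection{Curves}
Let $\gamma:(\C,0)\to(\C^d,0)$ be a nonconstant holomorphic arc. Formal power series are flat over convergent ones, and the real part of a relation among the $\Im\gamma_j$ is again a relation. So $S(\gamma)$ can be computed from relations with coefficients in $\C[[s,\bar s]]$.

Number the components so that $u=\gamma_1$ has the least order of vanishing, and put
\[
v_j=\gamma_j/u,\qquad c=(1,v_2(0),\dots,v_d(0)).
\]

\begin{proposition}\label{prop:recursion}
The normal space is given by the following recursion.
\begin{itemize}
\item[a.] If $c\notin\R^d$, or if every $\gamma_j$ is a real power series in $u$, then
\[
S(\gamma)=\{k\in\R^d:k\cdot c=0\}.
\]
\item[b.] If $c\in\R^d$, let $\gamma^\flat=(u,v_2-c_2,\dots,v_d-c_d)$. Then $k\in S(\gamma)$ if and only if $k\cdot c=0$ and $(k_1',k_2,\dots,k_d)\in S(\gamma^\flat)$ for some $k_1'\in\R$.
\end{itemize}
Finitely many applications of (b) lead to case (a).
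\end{proposition}

\begin{proof}
The terms of lowest order in a relation show that $k\cdot c=0$ for all $k\in S(\gamma)$.

For (a), let $k\in\R^d$ satisfy $k\cdot c=0$. It suffices to write $\Im(k\cdot\gamma)$ as a combination of the $\Im\gamma_j$ whose coefficients vanish at $0$. If $c_j\notin\R$, then $\Im v_j$ is a unit, and \eqref{eq:leibniz} shows that $u$ and $\bar u$ lie in $(\Im\gamma)$. This is enough, because $k\cdot\gamma$ is divisible by $su$. In the other case, $k\cdot\gamma$ is a real power series in $u$ of order at least two, and \eqref{eq:chain} applies.

For (b), let $k_1,\dots,k_d\in\C[[s,\bar s]]$. By \eqref{eq:leibniz},
\[
\sum_jk_j\Im\gamma_j=\Big(k_1+\sum_{j\ge2}k_j\bar v_j\Big)\Im u+u\sum_{j\ge2}k_j\Im v_j.
\]
The prime element $s$ does not divide $\Im u$. So the right side vanishes if and only if, for some $k_1'$,
\[
k_1+\sum_{j\ge2}k_j\bar v_j=uk_1'\qquad\text{and}\qquad k_1'\Im u+\sum_{j\ge2}k_j\Im v_j=0.
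\]
Evaluating at $0$ and taking real parts proves (b).

Passing from $\gamma$ to $\gamma^\flat$ blows up the image curve at the origin. After finitely many steps the image is smooth, so every component is a power series in the one of least order. Each further step removes one Taylor coefficient from these series. Either all of the coefficients are real, or a non-real one eventually appears in $c$.
\end{proof}

\begin{theorem}\label{thm:curves}
Suppose $V\cap\cD^d=Z$, and suppose $\dim V\le1$ or $d=3$. Then $Z$ is a polynomial zero set if and only if $S(\gamma)$ contains a positive vector whenever $\gamma$ parametrizes a branch, at a point of $Z$, of a one-dimensional component of $V$.
\end{theorem}

\begin{proof}
Necessity is Corollary \ref{cor:arcs}. For sufficiency, we treat each component of $V$ separately and take a product. The normalization of a one-dimensional component is balanced by Lemma \ref{lem:normals}, and so is a point of $\T^d$. Theorem \ref{thm:construct} applies to both. Any remaining component is a hypersurface, and we use its defining polynomial.
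\end{proof}

\subsection{Singular sets of rational inner functions}
If $p$ has multidegree $\nu$, write $\tilde p(z)=z^\nu\overline{p(1/\bar z)}$. The denominators of RIFs in lowest terms are exactly the stable polynomials having no factor in common with $\tilde p$; see \cite[Chapter 5]{Rud} and \cite{AMS}.

\begin{theorem}\label{thm:rif}
Suppose $Z\subset\T^d$ contains no coordinate circle. Then $Z$ is the singular set of a RIF if and only if $\dim Z\le d-2$ and $Z$ is a polynomial zero set.
\end{theorem}

\begin{proof}
Let $Z=\cZ_p\cap\T^d$, where $p$ is such a denominator. Then $Z\subset\cZ_p\cap\cZ_{\tilde p}$, so $\dim Z\le d-2$. Suppose $p$ has a zero in $\cD^d\setminus\T^d$. After reordering, write it as $(\zeta',\zeta'')\in\T^k\times\D^{d-k}$ with $0<k<d$. Hurwitz's theorem, applied to $p(r\zeta',\cdot)$ as $r\nearrow1$, gives $p(\zeta',\cdot)\equiv0$. Then $Z$ contains a coordinate circle, contrary to assumption. Hence $\cZ_p\cap\cD^d=Z$.

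Conversely, let $\cZ_p\cap\cD^d=Z$ with $\dim Z\le d-2$. Suppose $p$ and $\tilde p$ have a nonconstant common factor $g$. Then $g$ has no zeros in $\D^d$ or in $(\C\setminus\cD)^d$. For almost every $\zeta\in\T^d$, the polynomial $\lambda\mapsto g(\lambda\zeta)$ is nonconstant, and its zeros lie on $\T$. So $Z$ meets almost every circle $\T\zeta$, which forces $\dim Z\ge d-1$. Thus there is no such $g$, and $\tilde p/p$ is a RIF with singular set $Z$.
\end{proof}

\section{Curves governed by the Euclidean algorithm}\label{sec:euclid}

Recall the set $\Sigma(a,b)$ from the introduction. It is the semigroup that Arf \cite{Arf} attaches to the branch $(s^a,s^b)$, and the next lemma is a special case of the Arf--Lipman theory.

\begin{lemma}\label{lem:euclid}
Let $a,b,c$ be positive integers with $\gcd(a,b)=1$. Then $\Im s^c\in(\Im s^a,\Im s^b)$ in $\C[[s,\bar s]]$ if and only if $c\in\Sigma(a,b)$. If $a<b<c$ and $c\notin\Sigma(a,b)$, then $S(s^a,s^b,s^c)=\{0\}$.
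\end{lemma}

\begin{proof}
Assume $a\le b$. Both conditions hold if $a=1$ or $c=a$, and both fail if $c<a$. In the remaining case, $b>a$ and $c>a$. By \eqref{eq:leibniz},
\[
\Im s^b\equiv s^a\Im s^{b-a},\qquad\Im s^c\equiv s^a\Im s^{c-a}\pmod{\Im s^a}.
\]
Since $s$ is not a zero divisor modulo $\Im s^a$, the first condition is unchanged when $(a,b,c)$ is replaced by $(a,b-a,c-a)$. So is the second, by the definition of $\Sigma$. The equivalence follows by induction on $c$.

Now let $a<b<c$ with $c\notin\Sigma(a,b)$, so that $a>1$. Take $k\in S(s^a,s^b,s^c)$. By what we just proved, $k_3=0$. The terms of degree $a$ in the relation give $k_1=0$. The terms of degree $b$ show that the polynomial $k_2\Im s^b$ is a multiple of $\Im s^a$. Evaluating at $s=e^{i\pi/a}$ gives $k_2=0$.
\end{proof}

We now place this singularity on a global curve. Fix $0<a<b<c$ with $\gcd(a,b)=1$. Let $\omega=e^{i\pi/(2c)}$, and let
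\[
\beta(\lambda)=\prod_{j=1}^{2c-1}\frac{\lambda-\omega^j}{\lambda-\omega^{-j}}.
\]
This is a finite Blaschke product for the upper half plane, with a zero or pole at every non-real $4c$-th root of unity. Put
\[
g_1=\beta(s^a),\qquad g_2=\beta(s^b),\qquad g_3=\frac{s^c-i}{s^c+i}.
\]
For a positive integer $N$, define $\pi:\PP^1\to(\PP^1)^3$ by
\[
\pi=\big(g_3g_1^N,\ g_3g_2^N,\ g_3(g_1g_2)^{-N}\big).
\]
Let $Z=\pi(\R\cup\{\infty\})\subset\T^3$. Its Zariski closure is $V=\pi(\PP^1)$.

\begin{theorem}\label{thm:euclid}
For all large $N$, we have $V\cap\cD^3=Z$ and the following hold.
\begin{itemize}
\item[a.] If $c\in\Sigma(a,b)$, then $Z$ is a polynomial zero set.
\item[b.] If $c\notin\Sigma(a,b)$, then every polynomial vanishing on $Z$ has a zero in $\D^3$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda_j=\log|g_j|$. Near each point of $\R$, the functions $\lambda_1,\lambda_2,\lambda_3$ are nonvanishing smooth multiples of $\Im s^a,\Im s^b,\Im s^c$. The same holds near $\infty$ with $1/s$ in place of $s$. We claim that
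\begin{equation}\label{eq:lip}
|\lambda_3|\le C\big(|\lambda_1|+|\lambda_2|\big)
\end{equation}
away from the finitely many zeros and poles of the $g_j$. By compactness, it suffices to check this locally on $\PP^1$.

Near a real point other than $0$, all three $|\lambda_j|$ are comparable to $|\Im s|$. Since $1$ is an integer combination of $a$ and $b$,
\[
|\sin c\theta|\le c\,|\sin\theta|\lesssim|\sin a\theta|+|\sin b\theta|.
\]
As $c>a,b$, this proves \eqref{eq:lip} near $0$ and $\infty$. At a non-real point $s$, the powers $s^a$ and $s^b$ are not both real, so $|\lambda_1|+|\lambda_2|$ is bounded below nearby. If such an $s$ is a zero or pole of $g_3$, then $s^{4c}=1$. In that case $s$ is also a zero or pole of $g_1$ or $g_2$, and both sides of \eqref{eq:lip} grow logarithmically. The claim follows.

We now have
\begin{align*}
\max_j\log|\pi_j|&=\lambda_3+N\max(\lambda_1,\lambda_2,-\lambda_1-\lambda_2)\\
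&\ge(N/4-C)\big(|\lambda_1|+|\lambda_2|\big).
\end{align*}
Take $N>4C$. The right side is positive for non-real $s$, and it tends to infinity at the zeros and poles of the $g_j$. So $\pi(s)\notin\cD^3$ for all non-real $s$, and $V\cap\cD^3=Z$.

Suppose $c\in\Sigma(a,b)$. Near $0$ and $\infty$, Lemma \ref{lem:euclid} shows that $\lambda_3$ is a smooth combination of $\lambda_1$ and $\lambda_2$; by homogeneity, the coefficients in that lemma can be taken to be polynomials. Near any other real point, $\lambda_3$ is a smooth multiple of $\lambda_1$. A partition of unity gives
\[
\lambda_3=\kappa_1\lambda_1+\kappa_2\lambda_2\quad\text{near }\R\cup\{\infty\},
\]
where $\kappa_1,\kappa_2$ are bounded, smooth, real-valued and independent of $N$. Put
\[
k_3=1,\qquad k_j=1-\frac{3\kappa_j}{N+\kappa_1+\kappa_2}\quad(j=1,2).
\]
These functions are positive for large $N$, and their sum is $3N/(N+\kappa_1+\kappa_2)$. Therefore
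\[
\sum_jk_j\log|\pi_j|=(k_1+k_2+k_3)\lambda_3+N(k_1-1)\lambda_1+N(k_2-1)\lambda_2=0.
\]
So $\pi$ is balanced along $\R\cup\{\infty\}$. It is balanced elsewhere by Lemma \ref{lem:normals}(b), and Theorem \ref{thm:construct} gives (a).

Suppose $c\notin\Sigma(a,b)$. The $\log|\pi_j|$ are obtained from the $\lambda_j$ by a constant matrix of determinant $3N^2$. Near $s=0$, they are therefore obtained from $\Im s^a,\Im s^b,\Im s^c$ by an invertible smooth matrix. By Lemma \ref{lem:euclid}, the germ of $\pi$ at $0$ has normal space $\{0\}$. A polynomial vanishing on $Z$ vanishes on $V\cap\C^3$, so Corollary \ref{cor:arcs} shows that it is not stable.
\end{proof}

\begin{example}
Take $(a,b)=(5,7)$ and $N$ large. The curves with $c=8$ and $c=9$ both satisfy \eqref{eq:naive}, and both obey an estimate of the form \eqref{eq:lip}. The second is the exact zero set of a polynomial on the closed tridisk. The first lies in the zero set of no stable polynomial, and hence in the singular set of no rational inner function. \eox
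\end{example}

\end{document}
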